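\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\lat}{\llbracket0,N\rrbracket}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}

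\title[A short proof of the KPZ limit of open ASEP]{A short proof of the KPZ limit of open ASEP with general boundary asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that the height function of open ASEP converges to the open KPZ equation when the reservoir speeds are perturbed by arbitrary local functions of the configuration. We give a short proof of this theorem, on the interval and on the half-space. The noise is identified by It\^o's formula for the square of the G\"artner transform. The boundary terms are averaged using the fact that a bounded convex sequence is non-increasing. The proof needs no entropy estimate, log-Sobolev inequality, Kipnis--Varadhan inequality, or discrete Robin heat kernel. We also correct three signs in the constants of the original statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
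\tableofcontents

\section{Introduction}
The \emph{open KPZ equation} is the growth model of \cite{KPZ} for an interface whose two ends are in contact with reservoirs; see \cite{C22} for a survey. Given $\lambda\neq0$ and a space-time white noise $\xi$, it reads
\begin{align*}
\partial_t\bh=\tfrac12\partial_X^2\bh-\tfrac\lambda2|\partial_X\bh|^2+\xi,\qquad X\in[0,1],
\end{align*}
with boundary conditions of Neumann type. Its Cole--Hopf solution is $\bh=-\lambda^{-1}\log\bZ$, where, for $\bA,\bB\in\R$,
\begin{align}
\partial_t\bZ=\tfrac12\partial_X^2\bZ-\lambda\bZ\xi,\qquad \partial_X\bZ_{t,0}=-\lambda\bA\bZ_{t,0},\qquad\partial_X\bZ_{t,1}=-\lambda\bB\bZ_{t,1}.\label{eq:she}
\end{align}
If $\bH$ denotes the heat kernel of $\frac12\partial_X^2$ with these Robin conditions, then \eqref{eq:she} stands for
\begin{align}
\bZ_{t,X}=\int_0^1\bH_t(X,X')\bZ_{0,X'}\,\dd X'-\lambda\int_0^t\int_0^1\bH_{t-s}(X,X')\bZ_{s,X'}\,\xi(\dd s\,\dd X').\label{eq:mild}
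\end{align}
This equation is well posed \cite[Section 2]{CS}, \cite[Section 4]{P}. That is, for continuous initial data which is independent of $\xi$ and has bounded moments of every order, there is a unique adapted solution with $\sup_{t,X\in[0,1]}\E\bZ_{t,X}^2<\infty$. It is continuous, and its law is determined by the law of the initial data.

Bertini and Giacomin \cite{BG} derived the KPZ equation on the line from weakly asymmetric ASEP, using G\"artner's exponential transform \cite{G}. Corwin and Shen \cite{CS} and Parekh \cite{P} did the same for open ASEP under Liggett's condition, which makes the transform satisfy an exact boundary condition. Gon\c calves, Perkowski and Simon \cite{GPS} treated a case with a product invariant measure. Yang \cite{Y25} removed these restrictions and allowed the asymmetric part of the reservoir speeds to be any local function. (For related limits from other models, see \cite{Y24,Y26}.)

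\emph{The purpose of this paper is to give an elementary proof of Yang's theorem in its full generality.} The difficulty is to average two rapidly varying quantities without knowing an invariant measure. One is a local function at the boundary, and the other is the quadratic variation of the noise. In \cite[Sections 5--6]{Y25}, this is done with an entropy production bound, two log-Sobolev inequalities, a one-block estimate, equivalence of ensembles, a coupling to a localized process, and a perturbed Kipnis--Varadhan inequality. We replace all of these by two observations, which need only moment bounds as input.
\begin{itemize}
\item \emph{The boundary.} The large-$N$ size of the time integral of a local function is a seminorm of that function, and it vanishes on the range of the symmetric generator. Maximize it over monomials of a fixed degree which contain the site $z$. The result is a bounded, non-negative, convex function of $z$ which starts at zero. Hence it is zero.
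\item \emph{The noise.} It\^o's formula for the square of the G\"artner transform equates its quadratic variation with its Dirichlet energy, up to negligible terms. Since all increments of the height function have the same absolute value, the energy density is, to leading order, a constant times the square of the transform. Nothing is left to average.
\end{itemize}
We also treat the reservoirs as a potential added to the Neumann Laplacian. In this way, one estimate on a cosine series replaces the Robin heat kernel bounds that \cite{Y25} takes from \cite{P}.

Several ingredients are borrowed. The scheme of moment bounds, tightness and a martingale problem comes from \cite{BG,CS,P}. The expansion at the boundary, the fact that the boundary terms do not obstruct tightness, and the reduction to two averaging statements come from \cite{Y25}. Our boundary argument combines the corrector method \cite{PSV} with the classical duality of symmetric exclusion \cite[Chapter VIII]{L}. Earlier works identify the noise through a heat kernel cancellation \cite{BG,CS,P}, through replacement lemmas \cite{DT,Y25}, or through two-particle duality \cite{CGST}. We have not found the argument by It\^o's formula in the literature.

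\subsection{The half-line setting}
Both observations are local, so they also prove the half-space theorem of \cite{Y25}. There the limit solves \eqref{eq:she} on $[0,\infty)$, with the boundary condition at $0$ only, in the class $\sup_{t\leq1}\E\bZ_{t,X}^2\leq Ce^{CX}$. As we do not use entropy, the cutoff of the initial configuration in \cite[Section 8]{Y25} is unnecessary. We do not revisit the application to stationary measures given in \cite{Y25}.

\section{The models and results}\label{section:model}
\subsection{The case of the interval}
A configuration is $\eta\in\{\pm1\}^{\llbracket1,N\rrbracket}$, where $\eta_x=1$ indicates a particle. Let $\mathscr L_xf$ be the change in a function $f$ when $\eta_x$ and $\eta_{x+1}$ are swapped, and let $\mathscr S_xf$ be its change when $\eta_x$ is flipped. Fix $\ell\geq1$, real functions $\alpha,\gamma$ of $(\eta_1,\ldots,\eta_\ell)$, and real functions $\beta,\delta$ of $(\eta_N,\ldots,\eta_{N-\ell})$, none of which depends on $N$. For large $N$, let $\eta_t$ be the Markov process with generator
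\begin{align*}
\sum_{x=1}^{N-1}\Big(\tfrac12N^2+\tfrac\lambda4N^{\frac32}(\eta_{x+1}-\eta_x)\Big)\mathscr L_x+\Big(\tfrac14N^2+N^{\frac32}c_\lft\Big)\mathscr S_1+\Big(\tfrac14N^2+N^{\frac32}c_\rgt\Big)\mathscr S_N,
\end{align*}
where $c_\lft:=\alpha\one_{\eta_1=-1}+\gamma\one_{\eta_1=1}$ and $c_\rgt:=\delta\one_{\eta_N=-1}+\beta\one_{\eta_N=1}$. Let $\bh^N_{t,0}$ be $2N^{-1/2}$ times the net number of particles removed by the left reservoir up to time $t$. For $x\in\lat$, set
\begin{align}
\bh^N_{t,x}:=\bh^N_{t,0}+N^{-\frac12}\sum_{y=1}^x\eta_{t,y},\qquad\bZ^N_{t,x}:=\exp\Big\{-\lambda\bh^N_{t,x}+\big(\tfrac{\lambda^2}2N-\tfrac{\lambda^4}{24}\big)t\Big\}.\label{eq:ch}
\end{align}
Functions of $x$ are extended to real arguments by linear interpolation. We write $\E^0$ for expectation over independent mean-zero spins.

\begin{theorem}\label{theorem:main}
Assume that for every $p\geq1$ there is $C_p<\infty$ such that, for all $N$ and $x,y\in\lat$,
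\begin{align}
\E|\bZ^N_{0,x}|^{2p}\leq C_p,\qquad\E|\bZ^N_{0,x}-\bZ^N_{0,y}|^{2p}\leq C_pN^{-p}|x-y|^p.\label{eq:data}
\end{align}
Assume also that $X\mapsto\bZ^N_{0,NX}$ converges uniformly, in probability, to a possibly random $\bZ_{0,\cdot}\in\mathscr C([0,1])$. Then $(t,X)\mapsto\bZ^N_{t,NX}$ converges in law in $\mathscr D([0,1],\mathscr C([0,1]))$ to the solution of \eqref{eq:she} started from $\bZ_{0,\cdot}$, where
\begin{align}
\bA=\tfrac32\lambda+2\E^0\big[\alpha-\gamma-\eta_1(\alpha+\gamma)\big],\qquad\bB=-\tfrac32\lambda+2\E^0\big[\delta-\beta-\eta_N(\delta+\beta)\big].\label{eq:AB}
\end{align}
\end{theorem}

\begin{remark}\label{remark:signs}
The model, hypotheses and mode of convergence are those of \cite[Theorem 2.1]{Y25}. Three signs printed there need to be corrected, as the computation in Section \ref{section:mshe} shows.
\begin{enumerate}
\item The formula for $\bA$ there contains $\eta_1(\alpha-\gamma)$. The value in \eqref{eq:AB} is the one which centers the boundary function of \cite[Lemma 3.4]{Y25}, as the argument in that paper requires.
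\item The formula for $\bB$ there has $\delta+\beta$ in place of $\delta-\beta$. As a check, the speeds in \cite{P} correspond to $\lambda=-1$ and $\beta=-\delta=\frac38+\frac B4$. Then \eqref{eq:AB} gives the known condition $\partial_X\bZ_{t,1}=-B\bZ_{t,1}$, whereas the printed formula does not depend on $B$.
\item The exponent in \eqref{eq:ch} is printed there with $+\lambda^4/24$. That choice multiplies $\bZ^N$, and hence its limit, by $e^{\lambda^4t/12}$. Our sign agrees with \cite{Y24}. The plus sign is the right one for the bulk speeds $\frac12N^2\exp(\mp\lambda N^{-1/2})$ used in \cite{CS,P}. Our proof covers that version too, upon taking $D=\frac12N^2$ and $\theta=\lambda N^{-1/2}$ in Section \ref{section:mshe}.
\end{enumerate}
\end{remark}

\subsection{The case of the half-space}
Now take the state space $\{\pm1\}^{\Z_{>0}}$, sum over all $x\geq1$ in the generator, and delete the right reservoir. Define $\bZ^N_{t,x}$ for $x\in\Z_{\geq0}$ by \eqref{eq:ch}. The space $\mathscr C([0,\infty))$ carries the topology of locally uniform convergence. The next result is \cite[Theorem 2.3]{Y25}, with the same corrections.

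\begin{theorem}\label{theorem:half}
Assume that \eqref{eq:data} holds for all $x,y\in\Z_{\geq0}$ with its right-hand sides multiplied by $e^{\kappa_px/N}$ and $e^{\kappa_p(x+y)/N}$ respectively, for some $\kappa_p<\infty$. Assume that $X\mapsto\bZ^N_{0,NX}$ converges in probability in $\mathscr C([0,\infty))$ to $\bZ_{0,\cdot}$. Then $(t,X)\mapsto\bZ^N_{t,NX}$ converges in law in $\mathscr D([0,1],\mathscr C([0,\infty)))$ to the solution of the half-space equation started from $\bZ_{0,\cdot}$, with $\bA$ as in \eqref{eq:AB}.
\end{theorem}

\subsection{Outline of the paper}
Section \ref{section:mshe} computes the dynamics of the G\"artner transform. Section \ref{section:tight} proves tightness and reduces Theorem \ref{theorem:main} to the averaging statements in Proposition \ref{prop:key}. These are proved in Section \ref{section:key}, which contains the two new arguments. Section \ref{section:half} treats the half-space, and the appendix contains the heat kernel estimate. No result of \cite{Y25} is used.

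\subsection{Notation}
We set $\llbracket a,b\rrbracket:=[a,b]\cap\Z$ and $\|\cdot\|_p:=(\E|\cdot|^p)^{1/p}$. Constants in $\lesssim$ and $\Oh(\cdot)$ are deterministic and independent of $N$, time and position. They may depend on $p$, the model, the constants in \eqref{eq:data}, and any fixed test function. All times lie in $[0,1]$, and $N$ is large. A function $\varphi$ on $[0,1]$ is identified with $x\mapsto\varphi(x/N)$ on $\lat$, and
\begin{align*}
(\psi,\varphi)_N:=\frac1N\sum_{x=0}^N\psi_x\varphi_x,\qquad(\psi,\varphi):=\int_0^1\psi\varphi\,\dd X,\qquad\Delta\psi_x:=\sum_{y\sim x}(\psi_y-\psi_x).
\end{align*}
The last sum runs over the neighbors of $x$ in $\lat$. Thus $\Delta$ is the Neumann Laplacian, and it is symmetric.

\section{Evolution equation for the G\"artner transform}\label{section:mshe}
We first adjust the exponent in \eqref{eq:ch} so that the bulk equation becomes exactly linear. Put
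\begin{align*}
\theta:=\operatorname{artanh}(\lambda N^{-\frac12}),\qquad D:=\tfrac12N^2\sqrt{1-\lambda^2/N},\qquad\nu:=2D(\cosh\theta-1).
\end{align*}
Particles then jump right at speed $De^{-\theta}$ and left at speed $De^\theta$. Taylor expansion gives
\begin{align*}
r:=\frac{\theta}{\lambda N^{-1/2}}=1+\frac{\lambda^2}{3N}+\Oh(N^{-2}),\qquad D=\tfrac12N^2+\Oh(N),\qquad\nu=\tfrac{\lambda^2}2N+\tfrac{\lambda^4}8+\Oh(N^{-1}).
\end{align*}
Since $\frac16-\frac1{24}=\frac18$, the G\"artner transform satisfies
\begin{align*}
\bY_{t,x}:=\exp\{-r\lambda\bh^N_{t,x}+\nu t\}=(\bZ^N_{t,x})^r\,e^{\Oh(t/N)}.
\end{align*}
Both $u^r$ and $u^{1/r}$ tend to $u$ uniformly on bounded subsets of $[0,\infty)$. Hence $\bY_{0,NX}$ also converges to $\bZ_{0,X}$, and \emph{it is enough to prove the convergence in Theorem \ref{theorem:main} for $\bY$}. As $1\leq r\leq2$, we have $|u^r-v^r|\leq2(1+u+v)|u-v|$ for $u,v\geq0$. So \eqref{eq:data} and Cauchy--Schwarz give, for every $p$,
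\begin{align}
\|\bY_{0,x}\|_p\lesssim1,\qquad\|\bY_{0,x}-\bY_{0,y}\|_p\lesssim(|x-y|/N)^{\frac12}.\label{eq:dataY}
\end{align}

By the \emph{move at $x$} we mean the flip of $\eta_1$ if $x=0$, the swap of $\eta_x,\eta_{x+1}$ if $0<x<N$, and the flip of $\eta_N$ if $x=N$. It affects $\bY$ only at $x$, where it multiplies the value by $1$ or $e^{\pm2\theta}$. We build the dynamics from Poisson clocks $Q_{t,x}$ of speed $N^2$, independent of each other and of $\eta_0$, whose rings carry independent uniform marks in $[0,1]$. At a ring, the move at $x$ is made if the mark is below $N^{-2}$ times its speed. In particular,
\begin{align}
|\log\bY_{t,x}-\log\bY_{s,x}|\leq2|\theta|(Q_{t,x}-Q_{s,x})+\nu(t-s),\qquad s\leq t.\label{eq:clock}
\end{align}
For fixed $N$, it follows that $\sup_{t\leq1}\bY_{t,x}$ has all moments. Thus the local martingales below are martingales.

\begin{lemma}\label{lemma:mshe}
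For $x\in\lat$, we have
\begin{align}
\dd\bY_{t,x}=D\Delta\bY_{t,x}\,\dd t+NV_x(\eta_t)\bY_{t,x}\,\dd t+\dd M_{t,x}.\label{eq:mshe}
\end{align}
\begin{itemize}
\item The martingale $M_{\cdot,x}$ is the integral of a predictable function of size $\Oh(N^{-1/2})\bY_{t-,x}$ against the compensated marked clock at $x$. In particular, $\dd\langle M_x\rangle_t\lesssim N\bY_{t,x}^2\,\dd t$, and martingales at different sites have no common jumps.
\item We have $V_x=0$ for $0<x<N$, while $V_0=\lambda f_\lft+\Oh(N^{-1/2})$ and $V_N=\lambda f_\rgt+\Oh(N^{-1/2})$, where
\begin{align*}
f_\lft:=\tfrac34\lambda+\alpha-\gamma-\eta_1(\alpha+\gamma),\qquad f_\rgt:=\tfrac34\lambda+\beta-\delta+\eta_N(\beta+\delta).
\end{align*}
\end{itemize}
\end{lemma}
Note that \eqref{eq:AB} says exactly that $\E^0f_\lft=\bA/2$ and $\E^0f_\rgt=-\bB/2$.

\begin{proof}
Let $M_{\cdot,x}$ be the compensated sum of the jumps of $\bY_{\cdot,x}$. It has the stated form, so only the drift needs to be computed. We omit $t$ and use $\bY_{x-1}=e^{\theta\eta_x}\bY_x$ and $\bY_{x+1}=e^{-\theta\eta_{x+1}}\bY_x$.

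Let $0<x<N$. If $\eta_x=\eta_{x+1}$, the drift is $\nu\bY_x=D(e^\theta+e^{-\theta}-2)\bY_x=D\Delta\bY_x$. If $\eta_x=-\eta_{x+1}=\sigma$, it is
\begin{align*}
\big\{\nu+De^{-\sigma\theta}(e^{2\sigma\theta}-1)\big\}\bY_x=2D(e^{\sigma\theta}-1)\bY_x=D\Delta\bY_x.
\end{align*}
The move at $0$ multiplies $\bY_0$ by $e^{-2\theta\eta_1}$. So \eqref{eq:mshe} holds at $x=0$ with
\begin{align*}
NV_0&=\nu+\big(\tfrac14N^2+N^{\frac32}c_\lft\big)(e^{-2\theta\eta_1}-1)-D(e^{-\theta\eta_1}-1)\\
&=\big(\tfrac12+\tfrac12-\tfrac14\big)\lambda^2N-2\lambda N\eta_1c_\lft+\Oh(N^{\frac12}),
\end{align*}
the two terms $\mp\frac12\lambda N^{3/2}\eta_1$ having cancelled. Finally, $-2\eta_1c_\lft=\alpha(1-\eta_1)-\gamma(1+\eta_1)$. At $x=N$, the same computation holds with $(\eta_N,c_\rgt)$ in place of $(-\eta_1,c_\lft)$, and $2\eta_Nc_\rgt=\beta(1+\eta_N)-\delta(1-\eta_N)$.
\end{proof}

Let $P_t:=e^{tD\Delta}$ for $t\geq0$, which is a stochastic matrix, and let $P_t:=0$ for $t<0$. For deterministic $g$, define
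\begin{align*}
\mathcal I[g]:=\int_0^1\sum_yg_{s,y}\big(NV_y(\eta_s)\bY_{s,y}\,\dd s+\dd M_{s,y}\big).
\end{align*}
The Duhamel form of \eqref{eq:mshe} is then
\begin{align}
\bY_{t,x}=(P_t\bY_{0,\cdot})_x+\mathcal I[g^{t,x}],\qquad g^{t,x}_{s,y}:=P_{t-s}(x,y).\label{eq:duhamel}
\end{align}

\section{Tightness and identification of limit points}\label{section:tight}
\subsection{Tightness}
We use Kunita's inequality \cite[Theorem 4.4.23]{A}. It states that if $\widetilde Q$ is a compensated Poisson measure with intensity $\mu$, if $F$ is predictable, and if $p\geq2$, then
\begin{align*}
\E\Big|\int F\,\dd\widetilde Q\Big|^p\leq C_p\,\E\Big(\int F^2\,\dd\mu\Big)^{\frac p2}+C_p\,\E\int|F|^p\,\dd\mu.
\end{align*}

\begin{lemma}\label{lemma:moments}
Fix $p\geq2$, and write $\rho:=|t-t'|^{1/2}+|x-x'|/N$. Then
\begin{align}
\|\bY_{t,x}\|_p\lesssim1,\qquad\text{and}\qquad\|\bY_{t,x}-\bY_{t',x'}\|_p\lesssim\rho^{\frac14}\quad\text{whenever }\rho\geq N^{-1}.\label{eq:moments}
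\end{align}
\end{lemma}
\begin{proof}
Suppose that $\sum_y|g_{s,y}|\leq2$ for all $s$. Put $G_s:=N\sup_y|g_{s,y}|$, and suppose that $\Gamma:=\int_0^1G_s\,\dd s\lesssim1$. Lemma \ref{lemma:mshe} and Kunita's inequality bound $\E|\mathcal I[g]|^p$ by a constant times
\begin{align*}
\E\Big(\int_0^1G_s(\bY_{s,0}+\bY_{s,N})\,\dd s\Big)^p+\E\Big(\int_0^1G_s\sum_y|g_{s,y}|\bY_{s,y}^2\,\dd s\Big)^{\frac p2}+N^{1-\frac p2}\int_0^1G_s\sum_y|g_{s,y}|\,\E\bY_{s,y}^p\,\dd s.
\end{align*}
H\"older's inequality in the first two terms gives
\begin{align}
\E|\mathcal I[g]|^p\lesssim(\Gamma+N^{-1})^{\frac p2-1}\int_0^1G_s\,\E\Big(\bY_{s,0}^p+\bY_{s,N}^p+\sum_y|g_{s,y}|\bY_{s,y}^p\Big)\dd s.\label{eq:Ibound}
\end{align}

Take $g=g^{t,x}$, for which $G_s\lesssim(t-s)^{-1/2}\one_{s\leq t}$ by Lemma \ref{lemma:heat}. By \eqref{eq:dataY}, \eqref{eq:duhamel} and \eqref{eq:Ibound}, the function $m(t):=\sup_x\E\bY_{t,x}^p$, which is bounded for each $N$, satisfies
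\begin{align}
m(t)\lesssim1+\int_0^t(t-s)^{-\frac12}m(s)\,\dd s.\label{eq:gronwall}
\end{align}
Iterating once yields $m(t)\lesssim1+\int_0^tm(s)\,\dd s$, so $m\lesssim1$ by Gronwall's inequality.

Next take $g=g^{t,x}-g^{t',x'}$, for which $\Gamma\lesssim\rho^{1/2}$ by Lemma \ref{lemma:heat}. If $\rho\geq N^{-1}$, then \eqref{eq:Ibound} gives $\|\mathcal I[g]\|_p\lesssim\rho^{1/4}$. It remains to treat the first term in \eqref{eq:duhamel}. Let $S$ be a random walk on $\Z$, started at $0$, with speed $D$ in each direction, and let $\mathsf E$ be its expectation. Let $\Pi:\Z\to\lat$ be the $1$-Lipschitz map which folds $\Z$ by reflections at $-\frac12$ and $N+\frac12$. Then $(P_t\psi)_x=\mathsf E\psi_{\Pi(x+S_t)}$, so \eqref{eq:dataY} implies
\begin{align}
\|(P_t\bY_{0,\cdot})_x-(P_{t'}\bY_{0,\cdot})_{x'}\|_p\lesssim\mathsf E\big(N^{-1}|x-x'+S_t-S_{t'}|\big)^{\frac12}\lesssim\rho^{\frac12}.\label{eq:initial}
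\end{align}
As $\rho\leq2$, this proves the second bound in \eqref{eq:moments}.
\end{proof}

\begin{corollary}\label{corollary:tight}
The processes $(t,X)\mapsto\bY_{t,NX}$ are tight in $\mathscr D([0,1],\mathscr C([0,1]))$. Every limit point is continuous and has bounded moments of every order.
\end{corollary}
\begin{proof}
Let $\overline\bY$ be the bilinear interpolation of $\bY_{t,NX}$ from the grid $(N^{-2}\Z\times N^{-1}\Z)\cap[0,1]^2$. Distinct grid points have $\rho\geq N^{-1}$. Hence, by \eqref{eq:moments}, $\overline\bY$ is bounded and $\frac18$-H\"older as a map into $L^p$, uniformly in $N$. This holds first on the grid, and then on $[0,1]^2$ by interpolation. Kolmogorov's criterion with $p>16$ shows that $\overline\bY$ is tight in $\mathscr C([0,1]^2)$.

Outside an event of probability $\Oh(N^3e^{-N^{1/4}})$, no clock rings more than $N^{1/4}$ times between consecutive grid times. In that case \eqref{eq:clock} gives $\sup_{t,X}|\bY_{t,NX}-\overline\bY_{t,X}|\lesssim N^{-1/4}\sup\overline\bY$, which tends to zero in probability. The moment bounds pass to limit points by Fatou's lemma.
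\end{proof}

\subsection{Identification of limit points}
Call $\varphi\in\mathscr C^\infty([0,1])$ a \emph{Robin test function} if $\varphi'(0)=-\lambda\bA\varphi(0)$ and $\varphi'(1)=-\lambda\bB\varphi(1)$. The following martingale problem is standard; compare \cite[Proposition 5.9]{CS}. We recall its proof, in which the noise is constructed as in \cite{KS}.

\begin{prop}\label{prop:mg}
Let $\mathscr Z$ be a continuous random function on $[0,1]^2$ with bounded moments of every order. Suppose that, for every Robin test function $\varphi$, the processes
\begin{align*}
\mathscr N_t:=(\mathscr Z_t,\varphi)-(\mathscr Z_0,\varphi)-\tfrac12\int_0^t(\mathscr Z_s,\varphi'')\,\dd s\qquad\text{and}\qquad\mathscr N_t^2-\lambda^2\int_0^t(\mathscr Z_s^2,\varphi^2)\,\dd s
\end{align*}
are martingales in the filtration of $\mathscr Z$. Then $\mathscr Z$ has the law of the solution of \eqref{eq:she} started from $\mathscr Z_0$.
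\end{prop}
\begin{proof}
Robin test functions are dense in $L^2([0,1])$, and $\E\mathscr N_t^2\leq C(\varphi,\varphi)$. So $\varphi\mapsto\mathscr N$ extends to a continuous orthogonal martingale measure with intensity $\lambda^2\mathscr Z^2\,\dd X\,\dd t$, in the sense of \cite{W}. With an independent white noise $\xi'$, set
\begin{align*}
\xi:=-(\lambda\mathscr Z)^{-1}\one_{\mathscr Z\neq0}\,\mathscr N+\one_{\mathscr Z=0}\,\xi'.
\end{align*}
By L\'evy's theorem, $\xi$ is a white noise in the joint filtration, and so is independent of $\mathscr Z_0$. Moreover, $\mathscr N=-\lambda\mathscr Z\xi$. If $\varphi$ is a Robin eigenfunction with $\frac12\varphi''=-\mu\varphi$, then $\dd(\mathscr Z_t,\varphi)=-\mu(\mathscr Z_t,\varphi)\,\dd t+\dd\mathscr N_t$. Solving this linear equation gives \eqref{eq:mild} tested against $\varphi$. The eigenfunctions form a basis of $L^2([0,1])$, so $\mathscr Z$ solves \eqref{eq:mild}, and uniqueness applies.
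\end{proof}

To verify the martingale problem we need two averaging statements. Here $[\,\cdot\,]$ denotes the quadratic variation, that is, the sum of the squared jumps.

\begin{prop}\label{prop:key}
Fix $t\in[0,1]$. If $f$ is a fixed function of finitely many of the spins $\eta_1,\eta_2,\ldots$, then
\begin{align}
\lim_{N\to\infty}\E\Big|\int_0^t\big(f(\eta_s)-\E^0f\big)\bY_{s,0}\,\dd s\Big|=0.\label{eq:keyI}
\end{align}
The same holds for functions of $\eta_N,\eta_{N-1},\ldots$, with $\bY_{s,N}$ in place of $\bY_{s,0}$. Moreover, for $\psi\in\mathscr C^2([0,1])$,
\begin{align}
\E\Big|N^{-2}\sum_x\psi_x[M_x]_t-\lambda^2\int_0^t(\bY_{s,\cdot}^2,\psi)_N\,\dd s\Big|\lesssim N^{-\frac12}.\label{eq:keyII}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{theorem:main}, given Proposition \ref{prop:key}]
Fix a Robin test function $\varphi$, and consider the martingale $\mathscr N^N_t:=(M_{t,\cdot},\varphi)_N$. By \eqref{eq:mshe} and the symmetry of $\Delta$,
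\begin{align*}
\mathscr N^N_t=(\bY_{t,\cdot}-\bY_{0,\cdot},\varphi)_N-\int_0^t\Big\{(\bY_{s,\cdot},D\Delta\varphi)_N+\varphi(0)V_0(\eta_s)\bY_{s,0}+\varphi(1)V_N(\eta_s)\bY_{s,N}\Big\}\dd s.
\end{align*}
For $0<x<N$ we have $D\Delta\varphi_x=\frac12\varphi''(x/N)+\Oh(N^{-1})$. At the endpoints, the Robin conditions give
\begin{align*}
N^{-1}D\Delta\varphi_0=-\tfrac\lambda2\bA\varphi(0)+\Oh(N^{-1}),\qquad N^{-1}D\Delta\varphi_N=\tfrac\lambda2\bB\varphi(1)+\Oh(N^{-1}).
\end{align*}
Therefore, up to an error which is $\Oh(N^{-1/2})$ in every $L^p$ by \eqref{eq:moments},
\begin{align*}
\mathscr N^N_t={}&(\bY_{t,\cdot}-\bY_{0,\cdot},\varphi)_N-\tfrac12\int_0^t(\bY_{s,\cdot},\varphi'')_N\,\dd s\\
&-\lambda\varphi(0)\int_0^t\big(f_\lft(\eta_s)-\tfrac12\bA\big)\bY_{s,0}\,\dd s-\lambda\varphi(1)\int_0^t\big(f_\rgt(\eta_s)+\tfrac12\bB\big)\bY_{s,N}\,\dd s.
\end{align*}
In particular, $\mathscr N^N_t$ is bounded in every $L^p$. The second line tends to zero in $L^1$ by \eqref{eq:keyI}. Since there are no common jumps, $[\mathscr N^N]_t=N^{-2}\sum_x\varphi_x^2[M_x]_t$. By \eqref{eq:keyII}, this equals $\lambda^2\int_0^t(\bY_{s,\cdot}^2,\varphi^2)_N\,\dd s$ up to an error which tends to zero in $L^1$.

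Now pass to a subsequence along which $\bY_{t,NX}$ converges in law to some $\mathscr Z$, which is continuous by Corollary \ref{corollary:tight}. Jointly with it, the martingales $\mathscr N^N$ and $(\mathscr N^N)^2-[\mathscr N^N]$ converge, at any finite set of times, to the two processes in Proposition \ref{prop:mg}. They are uniformly integrable by the preceding paragraph and \eqref{eq:moments}, so the limits are martingales in the filtration of $\mathscr Z$. As $\mathscr Z_0$ has the law of $\bZ_{0,\cdot}$, Proposition \ref{prop:mg} identifies every limit point as the claimed solution.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{section:key}
\subsection{Proof of \eqref{eq:keyI}}
For local functions $f$ on $\{\pm1\}^{\Z_{>0}}$, define
\begin{align*}
\|f\|_*:=\limsup_{N\to\infty}\E\Big|\int_0^tf(\eta_s)\bY_{s,0}\,\dd s\Big|.
\end{align*}
This is a seminorm. By \eqref{eq:moments}, it satisfies $\|f\|_*\leq C\sup|f|$, with $C$ independent of $f$. The function $f-\E^0f$ is a finite linear combination of monomials $\eta_I:=\prod_{x\in I}\eta_x$ with $I$ finite and non-empty. So we must show that $u(I):=\|\eta_I\|_*$ vanishes for all such $I$.

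\emph{Step 1: the seminorm vanishes on the range of $\mathscr G:=\frac12\sum_{x\geq1}\mathscr L_x+\frac14\mathscr S_1$.} Fix a local function $g$. Only a bounded number of moves affect $g(\eta_s)\bY_{s,0}$. Their speeds differ from those in $N^2\mathscr G$ by $\Oh(N^{3/2})$, and each multiplies $\bY_{s,0}$ by $1+\Oh(N^{-1/2})$. Since also $\nu=\Oh(N)$, Dynkin's formula reads
\begin{align*}
g(\eta_t)\bY_{t,0}-g(\eta_0)\bY_{0,0}=\int_0^t\big\{N^2\mathscr Gg(\eta_s)+\Oh(N^{\frac32})\big\}\bY_{s,0}\,\dd s+M^g_t,
\end{align*}
where $M^g$ is a martingale with $\langle M^g\rangle_t\lesssim N^2\int_0^t\bY_{s,0}^2\,\dd s$. Dividing by $N^2$ and using \eqref{eq:moments}, we get $\|\mathscr Gg\|_*=0$.

\emph{Step 2: the function $u$ is subharmonic.} Let $I^x$ be the image of $I$ under the transposition of $x$ and $x+1$. The number $n$ of sites $x\geq1$ with $I^x\neq I$ is at most $2|I|$. As $\mathscr L_x\eta_I=\eta_{I^x}-\eta_I$ and $\mathscr S_1\eta_I=-2\one_{1\in I}\eta_I$, we have
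\begin{align*}
(n+\one_{1\in I})\,\eta_I=\sum_{x:\,I^x\neq I}\eta_{I^x}-2\mathscr G\eta_I.
\end{align*}
By the triangle inequality for $\|\cdot\|_*$ and Step 1,
\begin{align}
0\leq\sum_{x\geq1}\big(u(I^x)-u(I)\big)-\one_{1\in I}\,u(I).\label{eq:sub}
\end{align}

\emph{Step 3: convexity.} Fix $k\geq1$. Set $v(0):=0$ and
\begin{align*}
v(z):=\sup\{u(I):|I|=k,\ z\in I\}\in[0,C],\qquad z\geq1.
\end{align*}
Given $z\geq1$ and $\e>0$, choose $I\ni z$ with $|I|=k$ and $u(I)\geq v(z)-\e$. We bound the terms of \eqref{eq:sub}.
\begin{itemize}
\item The term $x=z$ is at most $v(z+1)-v(z)+\e$, because $z+1\in I^z$.
\item If $z\geq2$, the term $x=z-1$ is likewise at most $v(z-1)-v(z)+\e$, and we discard $-\one_{1\in I}u(I)\leq0$. If $z=1$, we use instead that $-\one_{1\in I}u(I)\leq v(0)-v(1)+\e$.
\item For every other $x$ we have $z\in I^x$, so the term is at most $\e$. At most $2k$ of these terms are non-zero.
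\end{itemize}
Letting $\e\to0$, we obtain $v(z+1)+v(z-1)\geq2v(z)$ for all $z\geq1$. A bounded convex sequence is non-increasing, so $0\leq v(z)\leq v(0)=0$. Thus $u(I)=0$ whenever $|I|=k$, which proves \eqref{eq:keyI}.

At the right boundary, number the spins from the right and replace $\bY_{s,0}$ by $\bY_{s,N}$. Step 1 holds with the same operator $\mathscr G$, and Steps 2 and 3 are unchanged. \qed

\subsection{Proof of \eqref{eq:keyII}}
It\^o's formula gives $\dd[M_x]_s=\dd(\bY_{s,x}^2)-2\bY_{s-,x}\,\dd\bY_{s,x}$. Insert \eqref{eq:mshe} and the identity
\begin{align*}
-2\bY_x\Delta\bY_x=\sum_{y\sim x}(\bY_y-\bY_x)^2-\Delta(\bY^2)_x.
\end{align*}
Then multiply by $N^{-2}\psi_x$, sum over $x$, and move $\Delta$ onto $\psi$. The result is
\begin{align}
N^{-2}\sum_x\psi_x[M_x]_t=\frac D{N^2}\int_0^t\sum_x\psi_x\sum_{y\sim x}(\bY_{s,y}-\bY_{s,x})^2\,\dd s+N^{-2}R,\label{eq:energy}
\end{align}
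where
\begin{align*}
R:=\sum_x\psi_x(\bY_{t,x}^2-\bY_{0,x}^2)-\int_0^t\sum_x\big(D\Delta\psi_x+2N\psi_xV_x(\eta_s)\big)\bY_{s,x}^2\,\dd s-2\sum_x\psi_x\int_0^t\bY_{s-,x}\,\dd M_{s,x}.
\end{align*}
By \eqref{eq:moments}, each of the three terms of $R$ is $\Oh(N)$ in $L^1$. For the first this is immediate. For the second, $\sum_x|\Delta\psi_x|\lesssim N^{-1}$, and $V$ is bounded and supported on two sites. The third has variance $\lesssim N\sum_x\int_0^t\E\bY_{s,x}^4\,\dd s\lesssim N^2$. Hence $N^{-2}\E|R|\lesssim N^{-1}$.

For neighbors $y\sim x$, whatever the configuration,
\begin{align*}
(\bY_{s,y}-\bY_{s,x})^2=(e^{\pm\theta}-1)^2\bY_{s,x}^2=\lambda^2N^{-1}\big(1+\Oh(N^{-\frac12})\big)\bY_{s,x}^2.
\end{align*}
All sites other than $0$ and $N$ have two neighbors, and $2DN^{-2}=1+\Oh(N^{-1})$. So the first term on the right of \eqref{eq:energy} equals $\lambda^2\int_0^t(\bY_{s,\cdot}^2,\psi)_N\,\dd s$ up to $\Oh(N^{-1/2})$ in $L^1$. This proves \eqref{eq:keyII}, and with it Theorem \ref{theorem:main}. \qed

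\section{The half-space case -- proof of Theorem \ref{theorem:half}}\label{section:half}
Replace $\lat$ by $\Z_{\geq0}$ and delete all terms at the right endpoint. The passage from $\bZ^N$ to $\bY$, the bound \eqref{eq:clock} and Lemma \ref{lemma:mshe} are local, so they remain valid. For each $p$, the bounds \eqref{eq:dataY} hold with the extra factors $e^{\kappa x/N}$ and $e^{\kappa(x+y)/N}$, for some $\kappa=\kappa(p)\geq0$.

\subsection{Tightness}
The map $\Pi$ now reflects only at $-\frac12$, so $\Pi(z)\leq|z|$. For fixed $c\geq0$, we have $\mathsf Ee^{\pm cS_t/N}=\exp\{2Dt(\cosh(c/N)-1)\}\lesssim1$. Therefore
\begin{align}
\sum_yP_t(x,y)e^{cy/N}\leq\mathsf Ee^{c|x+S_t|/N}\lesssim e^{cx/N}.\label{eq:weight}
\end{align}
Redefine $m(t):=\sup_xe^{-p\kappa x/N}\E\bY_{t,x}^p$, which is bounded for each $N$ by \eqref{eq:clock}. By \eqref{eq:weight}, the sums in \eqref{eq:duhamel} converge in $L^p$, so \eqref{eq:duhamel} and \eqref{eq:Ibound} still hold. For $g=g^{t,x}$, the expectation inside the integral in \eqref{eq:Ibound} is $\lesssim e^{p\kappa x/N}m(s)$, again by \eqref{eq:weight}. Thus \eqref{eq:gronwall} holds, and $\|\bY_{t,x}\|_p\lesssim e^{\kappa x/N}$.

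Fix an integer $j\geq0$, and let $x/N,x'/N\in[j,j+1]$. For $g=g^{t,x}-g^{t',x'}$, the same expectation is bounded by a constant depending on $j$. The bound \eqref{eq:initial} also holds with such a constant, by Cauchy--Schwarz and \eqref{eq:weight}. This proves \eqref{eq:moments}, and hence Corollary \ref{corollary:tight}, on every square $[0,1]\times[j,j+1]$. Tightness in $\mathscr D([0,1],\mathscr C([0,\infty)))$ follows. Every limit point $\mathscr Z$ is continuous and satisfies $\|\mathscr Z_{t,X}\|_p\lesssim e^{\kappa(p)X}$ for all $p$.

\subsection{Identification of limit points}
For compactly supported $\psi$, Section \ref{section:key} uses moment bounds only at sites $x\lesssim N$. So Proposition \ref{prop:key} holds with the same proof. As in Section \ref{section:tight}, the two processes in Proposition \ref{prop:mg} are then martingales for every $\varphi\in\mathscr C^\infty_c([0,\infty))$ with $\varphi'(0)=-\lambda\bA\varphi(0)$. A continuous process with these martingale properties and the above moment bounds has the law of the solution of the half-space equation started from $\mathscr Z_0$. This is the half-line version of Proposition \ref{prop:mg}; see \cite[Proposition 5.9]{CS}, and \cite[Sections 4--5]{P} for boundary parameters of either sign. \qed

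\appendix
\section{Heat kernel estimates}
\begin{lemma}\label{lemma:heat}
On both $\lat$ and $\Z_{\geq0}$, we have $NP_t(x,y)\lesssim t^{-1/2}$ for $0<t\leq1$. Moreover, if $t,t'\in[0,1]$ and $\rho:=|t-t'|^{1/2}+|x-x'|/N\leq2$, then
\begin{align*}
\int_0^1N\sup_y|P_{t-s}(x,y)-P_{t'-s}(x',y)|\,\dd s\lesssim\rho^{\frac12}.
\end{align*}
\end{lemma}
\begin{proof}
For real $k\in[0,N+1]$, put
\begin{align*}
\phi_k(x):=\cos\frac{\pi k(x+\frac12)}{N+1},\qquad\mu_k:=4D\sin^2\frac{\pi k}{2(N+1)},
\end{align*}
so that $k^2\lesssim\mu_k\lesssim k^2$. Diagonalizing $\Delta$ gives, for $t\geq0$,
\begin{align*}
P_t(x,y)=\frac2{N+1}\int e^{-\mu_kt}\phi_k(x)\phi_k(y)\,\omega(\dd k).
\end{align*}
On $\lat$, the measure $\omega$ has mass $\frac12$ at $0$ and mass $1$ at each of $1,\ldots,N$. On $\Z_{\geq0}$, it is Lebesgue measure on $[0,N+1]$. The first claim follows, since $\int e^{-\mu_kt}\,\omega(\dd k)\lesssim t^{-1/2}$.

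The integral in the second claim is at most $2\int b_k\,\omega(\dd k)$, where
\begin{align*}
b_k:=\int_0^1\big|e^{-\mu_k(t-s)}\one_{s\leq t}\,\phi_k(x)-e^{-\mu_k(t'-s)}\one_{s\leq t'}\,\phi_k(x')\big|\,\dd s.
\end{align*}
For $k<1$, we have $b_k\lesssim|t-t'|+|x-x'|/N\lesssim\rho^{1/2}$. For $k\geq1$, we extend the integral to $s\in\R$ and obtain
\begin{align*}
b_k\leq\frac{|\phi_k(x)-\phi_k(x')|+2(1-e^{-\mu_k|t-t'|})}{\mu_k}\lesssim\frac{\min(1,k\rho)}{k^2}\leq\rho^{\frac12}k^{-\frac32}.
\end{align*}
Since $\int_{k\geq1}k^{-3/2}\,\omega(\dd k)\lesssim1$, the proof is complete.
\end{proof}

\end{document}
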